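\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
}
{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
}
{\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
}

\newcommand{\Abs}{\operatorname{Abs}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\1}{\hat{1}}
\newcommand{\co}{\lessdot}

\begin{document}

\title{Left Modularity and Shellability of the Absolute Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absolute order on the symmetric group is known to be homotopy
Cohen-Macaulay, but its shellability has been an open question, as has the
Cohen-Macaulay property for the hyperoctahedral group. We show that both
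posets are vertex decomposable, and hence shellable. More precisely, the
absolute order on a finite Coxeter group is vertex decomposable if and only
if it is Cohen-Macaulay, and this happens exactly when the intersection
lattice of the group has a maximal chain of left modular elements. Our proof
applies to a class of order ideals defined by matroids. We also show that the
absolute order on the symmetric group on four or more letters, with a maximum
element added, is not CL-shellable. We conclude with applications to signed
and coloured permutations.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{absolute order} on a finite Coxeter group $W$ is the analogue of the
weak order in which all the reflections, and not only the simple ones, serve
as generators. Our aim is to decide when this poset, denoted $\Abs(W)$, is
shellable. Its best understood intervals are those below a Coxeter element.
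These are the lattices of non-crossing partitions \cite{Be}, and they were
shown to be EL-shellable by C. Athanasiadis, T. Brady and C. Watt \cite{ABW}.
The poset as a whole has no maximum element in general and is harder to
handle. Questions about its topology were raised by V. Reiner and by
Athanasiadis; see \cite[Problem 3.1]{Ar} and \cite{AK}.

We regard $W$ as a reflection group whose roots span a Euclidean space $V$ of
dimension $n$. Let $T$ be the set of reflections of $W$ and let $e$ be the
identity. The \emph{length} $\ell(w)$ is the least $m$ for which
$w=t_1\cdots t_m$ with $t_i\in T$, and a word of this length is called
\emph{reduced}. The absolute order is defined by
\[
u\leq w \quad\Longleftrightarrow\quad \ell(u)+\ell(u^{-1}w)=\ell(w).
\]
Thus the maximal chains of $[e,w]$ correspond to the reduced words for $w$.

All our posets will be finite. We write $\Delta(P)$ for the simplicial complex
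of chains of $P$, and we attribute properties of $\Delta(P)$ to $P$. Following
J. Provan and L. Billera \cite{PB}, a pure simplicial complex is
\emph{vertex decomposable} if it is a simplex (possibly $\{\emptyset\}$), or
if it has a vertex whose link and deletion are both vertex decomposable. We
have the implications
\begin{multline*}
\text{vertex decomposable}\ \Rightarrow\ \text{shellable}\ \Rightarrow\
\text{homotopy Cohen-Macaulay}\\
\Rightarrow\ \text{Cohen-Macaulay over every field};
\end{multline*}
see \cite[\S 11]{Bj}. None of these properties is affected by adding or
removing a minimum or a maximum element.

The strongest earlier results that we know of are the following. The first is
due to Athanasiadis and M. Kallipoliti \cite{AK}, and the others to
Kallipoliti \cite{Ka}. We write $S_n$ for the symmetric group and $B_n$ for
the hyperoctahedral group.

\begin{theorem}\label{thm:known}
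\ \begin{enumerate}
\item $\Abs(S_n)$ is homotopy Cohen-Macaulay.
\item The order ideal of $\Abs(B_n)$ generated by the Coxeter elements is
homotopy Cohen-Macaulay, and every closed interval of $\Abs(B_n)$ is shellable.
\item $\Abs(D_4)$ is not Cohen-Macaulay.
\end{enumerate}
\end{theorem}

These papers leave open whether $\Abs(S_n)$ is shellable and whether
$\Abs(B_n)$ is Cohen-Macaulay. To our knowledge, neither question has been
answered since. We will answer both in the affirmative, without using
Theorem~\ref{thm:known}.

Our method comes from the work of P. McNamara and H. Thomas \cite{MT} on left
modularity. An element $x$ of a lattice is \emph{left modular} if
\begin{equation}\label{eq:leftmodular}
(x\vee y)\wedge z=(x\wedge z)\vee y \qquad\text{whenever } y\leq z,
\end{equation}
and the lattice is called left modular if it has a maximal chain of such
elements. For graded lattices, this is equivalent to supersolvability in the
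sense of R. Stanley \cite{St}; see \cite[Theorem 1]{MT}. A left modular
maximal chain induces an EL-labelling, and a central tool of \cite{MT} is the
\emph{basic replacement}, which trades two consecutive edges with decreasing
labels for the increasing chain having the same endpoints.

We will apply these ideas to the lattice $\LL(W)$ of those subspaces of $V$
that are spanned by roots, ordered by inclusion. It is isomorphic to the
intersection lattice of the reflection arrangement. Setting $\Mov(w)=(w-1)V$
defines an order-preserving and rank-preserving map from $\Abs(W)$ to
$\LL(W)$. However, the EL-labelling of $\LL(W)$ does not pull back to an
EL-labelling along this map.

\begin{example}\label{eg:nolift}
The lattice $\LL(S_4)$ is the lattice of partitions of $\{1,2,3,4\}$. Take the
left modular chain in which the letters $2$, $3$, $4$ join the block of $1$ in
turn. The increasing chain from $\{1\}\{2\}\{3,4\}$ to $\{1,2,3,4\}$ passes
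through $\{1,2\}\{3,4\}$. Now $(3\,4)<(1\,3\,2\,4)$ in $\Abs(S_4)$, but
$(1\,2)(3\,4)\nleq(1\,3\,2\,4)$. So the interval from $(3\,4)$ to
$(1\,3\,2\,4)$ has no increasing chain.
\end{example}

What survives is that basic replacements can be performed on reduced words.
This will be enough to build $\Delta(\Abs(W))$ one vertex at a time. For the
induction to work, we need a class of posets that is closed under passing to
the elements above a given one.

\begin{definition}\label{def:matroidal}
An order ideal $Q$ of $\Abs(W)$ is \emph{matroidal} if there is a matroid $M$
on the set $T$, possibly with loops, for which the following holds: a word
$t_1\cdots t_m$ is a reduced word for an element of $Q$ if and only if
$t_1,\ldots,t_m$ are distinct and form an independent set of $M$.
\end{definition}

\begin{example}\label{eg:carter}
By a lemma of R. Carter \cite[Lemmas 2 and 3]{Ca} (see also \cite[\S 1.2]{Be}),
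a word is reduced if and only if the roots of its reflections are linearly
independent, and these roots then form a basis of $\Mov(w)$, where $w$ is the
product. Hence $\Abs(W)$ itself is matroidal.
\end{example}

We can now state our main result, which is proved in Section 2.

\begin{theorem}\label{thm:main}
Let $W$ be a finite Coxeter group such that $\LL(W)$ is left modular. Then
every matroidal order ideal of $\Abs(W)$ is vertex decomposable. In
particular, $\Abs(W)$ is vertex decomposable.
\end{theorem}

In Section 3, we prove the converse, which extends
Theorem~\ref{thm:known}(3), and obtain a complete classification.

\begin{theorem}\label{thm:classification}
For a finite Coxeter group $W$, the following are equivalent:
\begin{enumerate}
\item $\LL(W)$ is left modular,
\item $\Abs(W)$ is vertex decomposable,
\item $\Abs(W)$ is shellable,
\item $\Abs(W)$ is Cohen-Macaulay over some field,
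\item every irreducible component of $W$ has type $A$, $B$ or $I_2(m)$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (5) is due to H. Barcelo and E. Ihrig \cite{BI}.
Three other pieces of earlier work are related to ours. The map $\pi$ of
Section 2 is, for $S_n$ and $B_n$, the deletion of a letter that is used in
the proofs of Theorem~\ref{thm:known}. Athanasiadis and Y. Roichman \cite{AR}
connected modular elements of $\LL(W)$ with the position of parabolic
subgroups in $\Abs(W)$, and our Proposition~\ref{prop:sorting} is close to
their results. Finally, R. Woodroofe \cite{Wo} obtained vertex decompositions
from chains of modular elements in lattices.

In view of Example~\ref{eg:nolift}, one may wonder whether a better choice of
labels would give a lexicographic shelling. We show in Section 4 that for
$S_n$ with $n\geq4$ there is no EL-labelling, or even CL-labelling. In
Section 5, we strengthen the first assertion of Theorem~\ref{thm:known}(2) to
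vertex decomposability, and we extend Theorem~\ref{thm:main} to the complex
reflection groups $G(m,1,n)$.

\section{Proof of Theorem \ref{thm:main}}

We begin by using basic replacements to extract one property of $W$ from the
left modular chain. We then give a criterion for adding vertices to a vertex
decomposable poset. These come together in Proposition~\ref{prop:step}, which
is the inductive step. We will apply it first to intervals and then to
matroidal ideals.

For the sake of Section 5, we work a little more generally. Let $W$ be a
finite group of isometries of an $n$-dimensional Euclidean or Hermitian space
$V$. Let $T$ be the set of $t\in W$ with $\dim\Mov(t)=1$, and call any nonzero
vector of $\Mov(t)$ a root of $t$. We assume that $T$ generates $W$, define
$\ell$ and $\leq$ as before, and assume the conclusion of Carter's lemma:
\begin{enumerate}
\item[(C)] A word in $T$ is reduced if and only if its roots are linearly
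independent, and these roots then form a basis of $\Mov(w)$, where $w$ is the
product.
\end{enumerate}
Since $\ell$ is invariant under conjugation, $u\leq w$ implies
$u^{-1}w\leq w$. Moreover, left multiplication by $u$ is then an isomorphism
from $[e,u^{-1}w]$ to $[u,w]$.

Given a flag of subspaces $0=H_0\subset H_1\subset\cdots\subset H_n=V$ with
$\dim H_k=k$, we set
\[
W_k=\{w\in W \mid \Mov(w)\subseteq H_k\}.
\]
This is a subgroup of $W$. By (C), every reduced word for an element of $W_k$
uses only reflections of $W_k$, so $W_k$ is also an order ideal. Again by (C),
\begin{equation}\label{eq:addone}
\ell(xt)=\ell(tx)=\ell(x)+1
\qquad\text{for } x\in W_{k-1} \text{ and } t\in T\setminus W_{k-1}.
\end{equation}

\begin{definition}
The flag is a \emph{sorting flag} if, for each $k\geq1$, every
$w\in W_k\setminus W_{k-1}$ can be written as $w=xt$ with $x\in W_{k-1}$ and
$t\in T$.
\end{definition}

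\begin{proposition}\label{prop:sorting}
If $W$ is a finite Coxeter group, then every left modular maximal chain
$H_0\co H_1\co\cdots\co H_n$ of $\LL(W)$ is a sorting flag.
\end{proposition}

\begin{proof}
Let $t_1\cdots t_m$ be a reduced word for $w\in W_k\setminus W_{k-1}$. Suppose
that $i<m$ and $t_i\notin W_{k-1}$. Let $y$ be the line spanned by a root of
$t_i$, and let $z\subseteq H_k$ be the plane spanned by the roots of $t_i$ and
$t_{i+1}$. Since $H_{k-1}\vee y=H_k$, equation \eqref{eq:leftmodular} gives
\[
z=(H_{k-1}\vee y)\wedge z=(H_{k-1}\wedge z)\vee y .
\]
Hence $H_{k-1}\wedge z\neq0$, so $z$ contains a root of some reflection
$s\in W_{k-1}$. The element $s'=st_it_{i+1}$ fixes $z^{\perp}$ pointwise and
has determinant $-1$, so it too is a reflection. We may therefore replace
$t_it_{i+1}$ by $ss'$. In the interval $[0,z]$ of $\LL(W)$, this is the basic
replacement of $0\co y\co z$ by $0\co H_{k-1}\wedge z\co z$.

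Do this, where needed, for $i=1,2,\ldots,m-1$ in turn. The result is a reduced
word for $w$ whose first $m-1$ letters lie in $W_{k-1}$.
\end{proof}

For the rest of this section, we fix a sorting flag. The next lemma says that
the ideal $W_{k-1}$ behaves like a left modular coatom of $W_k$, although
neither poset need be a lattice.

\begin{lemma}\label{lem:pi}
Let $w\in W_k\setminus W_{k-1}$, and write $w=xt$ with $x\in W_{k-1}$ and
$t\in T$. Then $x\co w$, and $x$ is the greatest element of $W_{k-1}$ below
$w$.
\end{lemma}

\begin{proof}
We have $t\notin W_{k-1}$, so $x\co w$ by \eqref{eq:addone}. Let
$u\in W_{k-1}$ with $u\leq w$. Applying \eqref{eq:addone} to
$u^{-1}w=(u^{-1}x)t$, we get
\[
\ell(u)+\ell(u^{-1}x)=\ell(u)+\ell(u^{-1}w)-1=\ell(w)-1=\ell(x).
\]
Thus $u\leq x$.
\end{proof}

We denote this element $x$ by $\pi(w)$. For the usual flag in $S_n$, it is
obtained by deleting the largest non-fixed letter from its cycle.

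Let us say that a poset $P$ is \emph{decomposable of length $r$} if
$\Delta(P)$ is pure of dimension $r$ and vertex decomposable. The empty poset
is decomposable of length $-1$. We write $P_{>w}$ for the set of elements of
$P$ above $w$, and similarly for the other inequalities. We will use freely
that links and joins of vertex decomposable complexes are vertex decomposable
\cite[\S 2]{PB}. In particular, if $P$ is decomposable, then so are $P_{>w}$,
$P_{\geq w}$ and $P_{<w}$ for $w\in P$.

\begin{lemma}\label{lem:shedding}
Let $B$ be an induced subposet of $P$ that is decomposable of length $r$.
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] For all $w\in P\setminus B$, the posets $B_{<w}$ and $P_{>w}$ are
decomposable, with lengths adding up to $r-2$.
\item[(b)] For all $w\in P\setminus B$, the posets $P_{<w}$ and $B_{>w}$ are
decomposable, with lengths adding up to $r-2$.
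\end{enumerate}
Then $P$ is decomposable of length $r$.
\end{lemma}

\begin{proof}
Assume (a). Add the elements of $P\setminus B$ to $B$ one at a time, with
larger elements coming before smaller ones. At the moment when $w$ is added,
its link is the join of $\Delta(B_{<w})$ and $\Delta(P_{>w})$. This is pure of
dimension $r-1$ and vertex decomposable. The deletion of $w$ is the previous
complex. By induction, each of the complexes is pure of dimension $r$ and
vertex decomposable. Case (b) is dual.
\end{proof}

We come now to the heart of the argument. If the part of an ideal lying in
$W_{k-1}$ already has full length, it can serve as the poset $B$. Otherwise we
first enlarge it to its product with a two-element chain.

\begin{proposition}\label{prop:step}
Let $k\geq1$, let $Q\subseteq W_k$ be an order ideal of $\Abs(W)$, and let
$I=Q\cap W_{k-1}$. Let $r\geq1$, and suppose that:
\begin{enumerate}
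\item[(i)] every closed interval of $Q$ of length less than $r$ is
decomposable;
\item[(ii)] $Q_{\geq w}$ is decomposable of length $r-\ell(w)$ for every
$w\in Q\setminus I$;
\item[(iii)] either $I$ is decomposable of length $r$, or $I$ is decomposable
of length $r-1$ and $tI\subseteq Q$ for some $t\in T\setminus W_{k-1}$.
\end{enumerate}
Then $Q$ is decomposable of length $r$.
\end{proposition}

\begin{proof}
By (ii), each $w\in Q\setminus I$ has $\ell(w)\leq r$, and $Q_{>w}$ is
decomposable of length $r-\ell(w)-1$. By Lemma~\ref{lem:shedding}(a), it is
enough to find a subposet $B$ with $I\subseteq B\subseteq Q$ such that $B$ is
decomposable of length $r$ and $B_{<w}$ is decomposable of length $\ell(w)-1$
for all $w\in Q\setminus B$.

If $I$ has length $r$, we take $B=I$. Then $B_{<w}=[e,\pi(w)]$ by
Lemma~\ref{lem:pi}, and (i) applies.

Suppose instead that $I$ has length $r-1$, and take $B=I\cup tI$. For $x\in I$
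we have $t\leq tx$ by \eqref{eq:addone}. We also have $\pi(tx)=x$, because
$tx=x(x^{-1}tx)$. It follows that, for $x,x'\in I$,
\begin{equation}\label{eq:product}
tx\leq tx'\quad\Longleftrightarrow\quad x\leq x'
\quad\Longleftrightarrow\quad x\leq tx',
\end{equation}
while no element of $tI$ lies below an element of $I$.

We first check that $B$ is decomposable of length $r$. The subposet
$\{e\}\cup tI$ has this property, since it is $I$ with a new minimum element.
Let $x\in I\setminus\{e\}$. The elements of $B$ below $x$ form $I_{<x}$, which
is decomposable of length $\ell(x)-1$. By \eqref{eq:product}, the elements of
$\{e\}\cup tI$ above $x$ form a copy of $I_{\geq x}$, which is decomposable of
length $r-1-\ell(x)$. So Lemma~\ref{lem:shedding}(b) applies.

Now let $w\in Q\setminus B$. If $t\nleq w$, then no element of $tI$ is below
$w$, and $B_{<w}=[e,\pi(w)]$ as before. Suppose that $t\leq w$, and set
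$w'=t^{-1}w$. Then $w'\co w$, so $w'\in Q$. Since $w\notin tI$, we have
$w'\notin I$, and we may define $z=\pi(w')$. Note that $\ell(z)=\ell(w)-2$
and, by Lemma~\ref{lem:pi}, that $z\leq\pi(w)$. For $x\in I$,
\[
tx\leq w
\quad\Longleftrightarrow\quad
\ell(x)+1+\ell(x^{-1}w')=\ell(w')+1
\quad\Longleftrightarrow\quad x\leq w'
\quad\Longleftrightarrow\quad x\leq z .
\]
Therefore
\[
B_{<w}=[e,\pi(w)]\ \cup\ t\,[e,z].
\]
We apply Lemma~\ref{lem:shedding}(a) to this poset and its subposet
$[e,\pi(w)]$, which is decomposable of length $\ell(w)-1$. Let $x\leq z$. By
\eqref{eq:product}, the elements of $[e,\pi(w)]$ below $tx$ form the interval
$[e,x]$, and the elements of $B_{<w}$ above $tx$ form a copy of the half-open
interval $(x,z]$. Both are decomposable by (i), and their lengths add up to
\[
\ell(x)+\bigl(\ell(z)-\ell(x)-1\bigr)=(\ell(w)-1)-2 .
\]
Hence $B_{<w}$ is decomposable of length $\ell(w)-1$.
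\end{proof}

\begin{corollary}\label{cor:intervals}
Every closed interval of $\Abs(W)$ is decomposable.
\end{corollary}

\begin{proof}
We use induction on the length $r$ of the interval, the case $r=0$ being
trivial. After a translation, the interval is $Q=[e,y]$. Choose $k$ with
$y\in W_k\setminus W_{k-1}$. Then $I=[e,\pi(y)]$ has length $r-1$. The element
$t=y\pi(y)^{-1}$ is a reflection outside $W_{k-1}$, and for $x\in I$ we have
$tx\leq t\pi(y)=y$. The remaining hypotheses of Proposition~\ref{prop:step}
concern shorter intervals, and so hold by induction.
\end{proof}

\begin{proposition}\label{prop:matroidal}
Suppose that $W$ satisfies \textup{(C)} and has a sorting flag. If $Q$ is a
matroidal order ideal whose matroid $M$ has rank $r$, then $Q$ is decomposable
of length $r$.
\end{proposition}

\begin{proof}
We prove this for all matroidal ideals $Q\subseteq W_k$, by induction on $k$
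and, for fixed $k$, on $r$. If $k=0$ or $r=0$, then $Q=\{e\}$ and $r=0$.
Otherwise, we verify the hypotheses of Proposition~\ref{prop:step}. Condition
(i) is Corollary~\ref{cor:intervals}.

For (ii), let $w\in Q\setminus I$ have the reduced word $s_1\cdots s_j$. The
poset $Q_{\geq w}$ is isomorphic to the order ideal
\[
Q/w=\{x\in W\mid w\leq wx\in Q\},
\]
which is contained in $W_k$. A word $t_1\cdots t_m$ is a reduced word for an
element of $Q/w$ if and only if $s_1\cdots s_jt_1\cdots t_m$ is a reduced word
for an element of $Q$. So $Q/w$ is matroidal. Its matroid is the contraction
of $M$ by $\{s_1,\ldots,s_j\}$, with the $s_i$ kept as loops. This has rank
$r-\ell(w)<r$, and (ii) follows by induction on $r$.

For (iii), observe that $I$ is matroidal as well, its matroid being obtained
from $M$ by turning the reflections outside $W_{k-1}$ into loops. By induction
on $k$, it is decomposable of length $r'$, where $r'\leq r$ is the rank of
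$T\cap W_{k-1}$ in $M$. A basis of $M$ gives an element $y\in Q$ of length
$r$, and either $y$ or $\pi(y)$ lies in $I$. Hence $r'\geq r-1$. If $r'=r-1$,
choose a reflection $t$ outside the closure of $T\cap W_{k-1}$ in $M$. Adding
$t$ to an independent subset of $T\cap W_{k-1}$ leaves it independent, and so
$tI\subseteq Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
By Example~\ref{eg:carter}, the group $W$ satisfies (C) and $\Abs(W)$ is
matroidal. By Proposition~\ref{prop:sorting}, there is a sorting flag. Now
apply Proposition~\ref{prop:matroidal}.
\end{proof}

\section{Proof of Theorem \ref{thm:classification}}

In this section, $W$ is a finite Coxeter group with root system $\Phi$. We
will find an obstruction to the Cohen-Macaulay property in the form of a set
of roots that no replacement of two consecutive letters can leave. Call a
subset $\Psi$ of $\Phi$ \emph{plane-closed} if every root in the span of two
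elements of $\Psi$ belongs to $\Psi$.

\begin{lemma}\label{lem:obstruction}
Suppose that $\Psi$ is plane-closed and that its span $U$ contains a root that
is not in $\Psi$. Then $\Abs(W)$ is not Cohen-Macaulay over any field.
\end{lemma}

\begin{proof}
Choose a basis of $U$ from $\Psi$, and let $w$ be the product of the
corresponding reflections in some order. This gives a reduced word for $w$
with all its roots in $\Psi$, and $\Mov(w)=U$. Let $t$ be the reflection in a
root of $U$ that is not in $\Psi$. Since $\Mov(tw)\subseteq U$, we have
$\ell(tw)\leq\ell(w)$, and comparing determinants gives $\ell(tw)=\ell(w)-1$.
So another reduced word for $w$ begins with $t$.

If $\Abs(W)$ were Cohen-Macaulay, then $[e,w]$ would be too. Any two of its
maximal chains would then be connected by a sequence of maximal chains, each
differing from the next in one element \cite[\S 11]{Bj}. Such a step replaces
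two consecutive letters $t_it_{i+1}$ of a reduced word by two letters with the
same product. The new roots lie in $\Mov(t_it_{i+1})$, the plane spanned by
the old ones. Thus the property of having all roots in $\Psi$ is preserved at
each step, and our two reduced words cannot be connected.
\end{proof}

\begin{lemma}\label{lem:three}
Each of the root systems $D_4$, $H_3$ and $F_4$ has a proper plane-closed
subset of full rank.
\end{lemma}

\begin{proof}
In $D_4$, take four mutually orthogonal roots and their negatives. In $H_3$,
take three mutually orthogonal roots and their negatives. In both cases, the
roots in a plane spanned by two roots form a system of type $A_1\times A_1$,
$A_2$ or $I_2(5)$, and only the first of these has a pair of orthogonal roots.
So these sets are plane-closed.

The extended Dynkin diagram of $F_4$ shows that $F_4$ contains two orthogonal
subsystems of type $A_2$, one long and one short. Let $\Psi$ be their union.
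The possible planes now have type $A_1\times A_1$, $A_2$ or $B_2$. Hence the
plane of either subsystem contains no further roots. Any other plane spanned
by two elements of $\Psi$ contains a long root orthogonal to a short root.
This does not occur in $A_2$ or $B_2$, so the plane has type $A_1\times A_1$
and again contains no further roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}.]
Theorem~\ref{thm:main} gives $(1)\Rightarrow(2)$, and
$(2)\Rightarrow(3)\Rightarrow(4)$ holds for all pure complexes.

Suppose that (5) fails. By the classification of finite Coxeter groups, $W$
has a parabolic subgroup of type $D_4$, $H_3$ or $F_4$. The roots of this
subgroup are all the roots of $\Phi$ in a certain subspace, so the subset
supplied by Lemma~\ref{lem:three} is plane-closed in $\Phi$. By
Lemma~\ref{lem:obstruction}, (4) fails. Thus $(4)\Rightarrow(5)$.

Finally, for $W$ of type $A$, $B$ or $I_2(m)$, the lattice $\LL(W)$ is a
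partition lattice, a Dowling lattice or a lattice of rank two, respectively.
These are supersolvable \cite{St,Do}, and hence left modular. A product of
left modular lattices is left modular, as we see by climbing the left modular
chains of the factors one after another. So $(5)\Rightarrow(1)$.
\end{proof}

\section{Lexicographic shellability}

Let $\widehat{\Abs}(S_n)$ be obtained from $\Abs(S_n)$ by adding a maximum
element $\1$. This is a bounded graded poset, and it is vertex decomposable by
Theorem~\ref{thm:classification}. The usual way to prove such a poset
shellable is to find an EL-labelling or, more generally, a CL-labelling.

A. Bj\"orner and M. Wachs \cite[Theorem 3.2]{BW} showed that a bounded graded
poset is CL-shellable if and only if it has a \emph{recursive atom ordering}.
For a poset of length greater than one, this is an ordering $a_1,a_2,\ldots$
of the atoms such that:
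\begin{enumerate}
\item[(R1)] each $[a_j,\1]$ has a recursive atom ordering in which the atoms
that cover some $a_i$ with $i<j$ come first;
\item[(R2)] if $i<j$ and $a_i,a_j<y$, then there are $k<j$ and $z\leq y$ such
that $z$ covers both $a_k$ and $a_j$.
\end{enumerate}
For a poset of length one, no condition is imposed.

\begin{theorem}\label{thm:notCL}
For $n\geq4$, the poset $\widehat{\Abs}(S_n)$ is not CL-shellable.
\end{theorem}

\begin{proof}
Recall that we move up a cover in $\Abs(S_n)$ by merging two cycles with a
transposition, and that this preserves the cyclic order of the letters of each
cycle. A transposition lies below $w$ exactly when its two letters are in the
same cycle of $w$. Suppose that $a_1,a_2,\ldots$ is a recursive atom ordering.

If $a_1$ and $a_2$ are disjoint, we may rename the letters so that they are
$(1\,2)$ and $(3\,4)$. Both lie below $y=(1\,3\,2\,4)$. Their only common
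cover is $(1\,2)(3\,4)=y^2$. This is not below $y$, because $y^{-2}y$ has
length three. So (R2) fails.

Hence $a_1$ and $a_2$ share a letter, and we may take them to be $(1\,2)$ and
$(1\,3)$. Their common covers are $(1\,2\,3)$ and $(1\,3\,2)$. By (R1), these
are the first two atoms in a recursive atom ordering of $[a_2,\1]$. Applying
(R2) to that ordering with $y=\1$, we find an element that covers both. It has
rank $3\leq n-1$, so it is a permutation. But no permutation contains the
letters $1,2,3$ in both cyclic orders.
\end{proof}

\begin{remark}
The first examples of shellable posets that are not CL-shellable were
constructed by A. Vince and Wachs \cite{VW} and by J. Walker \cite{Wa}.
Theorems~\ref{thm:classification} and \ref{thm:notCL} give an infinite family
of such posets that arises naturally. We do not know whether the duals of
these posets are CL-shellable.
\end{remark}

\section{Signed and coloured permutations}

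We first return to the order ideal $J_n$ of $\Abs(B_n)$ generated by the
Coxeter elements. View $B_n$ as the group of $n\times n$ signed permutation
matrices. Call a cycle \emph{positive} or \emph{negative} according to the
product of its signs. The fixed space of $w$ has one dimension for each
positive cycle, so $\ell(w)$ is $n$ minus the number of positive cycles. The
Coxeter elements are the negative $n$-cycles.

Multiplication by a diagonal reflection changes the sign of one cycle. Every
other reflection involves two letters $i$ and $j$. Multiplication by it merges
two cycles or splits one, according to whether $i$ and $j$ lie in different
cycles or not, and it preserves the product of the signs. Thus there are three
ways to move up a cover in $\Abs(B_n)$:
\begin{enumerate}
\item[(a)] merge two cycles that are not both negative;
\item[(b)] change a positive cycle into a negative one;
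\item[(c)] split a positive cycle into two negative ones.
\end{enumerate}
None of these lowers the number of negative cycles. It follows that $J_n$
consists of the elements with at most one negative cycle.

\begin{theorem}\label{thm:typeB}
The poset $J_n$ is vertex decomposable.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $J_n$ is matroidal. Regard
each non-diagonal reflection as an edge joining its two letters, so that any
two letters are joined by two parallel edges. Let $M$ be the matroid on $T$
whose independent sets consist of a forest together with at most one diagonal
reflection. It is the direct sum of a graphic matroid and a matroid of rank
one.

A saturated chain from $e$ to an element of $J_n$ never uses (c), and it uses
(b) at most once. At each stage, the cycles are supported on the components of
the graph formed by the edges used so far. Each new edge joins two components,
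so the letters of the corresponding reduced word are distinct and independent
in $M$. Conversely, multiply the elements of an independent set in any order.
Each edge merges two cycles, at most one of which is negative, and the
diagonal reflection, if there is one, is applied when all cycles are positive.
So each step is a cover of type (a) or (b), and the product lies in $J_n$.
\end{proof}

Next, let $m\geq2$ and let $G(m,1,n)$ be the group of $n\times n$ monomial
matrices whose nonzero entries are $m$th roots of unity. Its elements are the
$m$-coloured permutations, and $G(2,1,n)=B_n$. We define its absolute order
using all of its complex reflections.

\begin{theorem}\label{thm:coloured}
Every matroidal order ideal of $\Abs(G(m,1,n))$ is vertex decomposable. In
particular, $\Abs(G(m,1,n))$ is vertex decomposable.
\end{theorem}

\begin{proof}
Let $v_1,\ldots,v_n$ be the standard basis of $\mathbb{C}^n$, and let $H_k$ be
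the span of $v_1,\ldots,v_k$. Then $W_k$ is the subgroup fixing
$v_{k+1},\ldots,v_n$. If $w\in W_k\setminus W_{k-1}$, then
$w(v_k)=\zeta v_j\neq v_k$ for some $j\leq k$ and some $m$th root of unity
$\zeta$. There is a reflection $s\in W_k$ with $s(v_k)=\zeta v_j$. Then
$x=s^{-1}w$ lies in $W_{k-1}$, and $w=xt$ for the reflection $t=x^{-1}sx$. So
the $H_k$ form a sorting flag.

It remains to check (C), which is known (see \cite{Sh}) but follows quickly
here. The roots of the reflection $t$ above lie in $H_k\setminus H_{k-1}$. By
induction on $k$, every element is therefore a product of reflections with
independent roots. For any such product $w=t_1\cdots t_j$, we have
\[
wv-v=\sum_{i=1}^{j}(t_i-1)\,t_{i+1}\cdots t_jv ,
\]
and the $i$th term lies in $\Mov(t_i)$. Hence $w$ fixes $v$ only if every
$t_i$ does, and the roots form a basis of $\Mov(w)$. On the other hand, the
roots of an arbitrary word for $w$ span a space containing $\Mov(w)$. This
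gives $\ell(w)=\dim\Mov(w)$, and (C) follows. In particular, the whole poset
is matroidal, and Proposition~\ref{prop:matroidal} completes the proof.
\end{proof}

\begin{remark}
One can also ask, for an arbitrary finite Coxeter group, whether the order
ideal generated by the Coxeter elements is Cohen-Macaulay or shellable; see
\cite{Ka}. Theorems~\ref{thm:main} and \ref{thm:typeB} show that it is vertex
decomposable in types $A$ and $B$. We have not decided this question in type
$D$ or in the exceptional types of rank at least three. There $\LL(W)$ is not
left modular, while the obstruction of Lemma~\ref{lem:obstruction} cannot
occur inside the ideal, since all of its intervals are shellable by
\cite{ABW}.
\end{remark}

\end{document}
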